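\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tE}{\tilde E}
\newcommand{\tD}{\tilde D}
\newcommand{\tk}{\tilde\kappa}

\title{Stability and mass spectrum of semiclassical geons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which horizonless geons of the Palatini theory
$R+l_P^2(aR^2+bR_{\mu\nu}R^{\mu\nu})$, $b>0$, are linearly stable against coupled
gravitational and electromagnetic perturbations. If $2a+b\le0$, regular geons exist and
are stable for every theory in a broad class of nonlinear electrodynamics, and in the
Born-Infeld case their mass can be arbitrarily small. If $2a+b>0$, Born-Infeld geons are
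stable only above an explicit threshold, which bounds their mass from below. The model in
which light geons were first proposed lies exactly on the border between the two regimes,
and is stable.
\end{abstract}

\noindent{\bf Keywords:} Palatini gravity, geons, wormholes, nonlinear electrodynamics,
linear stability

\section{Introduction}

A geon is a body made only of gravitational and electromagnetic fields \cite{Wheeler}. In
its charged version the lines of force thread a wormhole instead of ending on a source
\cite{MW}. General relativity (GR) leaves little room for such an object. Even with a
nonlinear electrodynamics (NED), causality forces the spherically symmetric charged
solutions to be singular at the center \cite{RT}, and regular black holes built from other
Lagrangians suffer from gradient instabilities \cite{DT}. It is then natural to ask whether
a modified gravitational dynamics can supply a charged particle that is both regular and
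stable.

A candidate appears in quadratic gravity when metric and connection are varied
independently. With a Maxwell field this theory has smooth, horizonless wormholes whose
mass $M^M$ is fixed by the charge and is of Planckian size \cite{OR12,LOR}. Olmo and
Rubiera-Garcia \cite{OR} replaced the Maxwell field by a Born-Infeld (BI) field of maximal
strength $\beta$. For the couplings $a=-1/2$, $b=1$ they found
\begin{equation}\label{eq:old}
\left(\frac{M}{M^M}\right)^4=\frac{4\lambda}{1+4\lambda}\ ,\qquad \lambda=2\beta^2l_P^2\ ,
\end{equation}
and proposed that for small $\lambda$ these geons are stable particles light enough for
accelerators. The same geometries were later found in Eddington-inspired Born-Infeld
gravity \cite{ORS,JK}, where other NED sources have also been treated \cite{Shaikh,GR}.
Geodesic completeness has been established in the Maxwell case \cite{ORSP}, and the field
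equations have been mapped to those of GR coupled to a different NED \cite{AOOR,DOO}.

The stability claimed in \cite{LOR,OR} rests on the topological nature of the charge and on
the absence of Hawking radiation. Neither fact excludes a growing classical perturbation.
The perturbative results known to us concern the exteriors of black holes, in GR
\cite{MS,NYS,DG} or, for axial modes, in Palatini theories \cite{CBC}. They do not reach the
throat, where the auxiliary metric of the theory degenerates. In addition,
Eq.~(\ref{eq:old}) was derived for a single value of $a/b$.

In this paper we treat all $a$, all $b>0$ and every NED that satisfies the subluminality
condition (\ref{eq:hyp}) below. We obtain the mass by one quadrature and prove that
$M\le M^M$. Our main result is a necessary and sufficient condition for linear stability,
valid for both parities and all multipoles, with the throat included. The outcome is
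governed by
\begin{equation}
k=\frac{2a+b}{b}\ .
\end{equation}
For $k\le0$ horizonless geons always exist and are always stable. In the BI case their mass
satisfies
\begin{equation}\label{eq:light}
\frac{4b\lambda}{1+4b\lambda}\le\left(\frac{M}{M^M}\right)^4\le
\frac{4b\lambda c_k^2}{1+4b\lambda c_k^2}\ ,\qquad c_k=\frac{1+\sqrt{1+4|k|}}{2}\ ,
\end{equation}
which contains (\ref{eq:old}) as the case $k=0$, $b=1$. For $k>0$, in contrast, every stable
BI geon obeys
\begin{equation}\label{eq:floor}
\left(\frac{M}{M^M}\right)^4\ge\frac{2}{1+\sqrt{1+1/k}}\ ,
\end{equation}
whatever the value of $\beta$. Thus arbitrarily light stable BI geons exist if and only if
$2a+b\le0$.

We borrow three tools. The passage to an Einstein frame follows the idea of
\cite{AOOR,DOO}. The perturbation equations in that frame, and the role that the angular
speed of light plays in them, are due to Moreno and Sarbach \cite{MS}. The use of
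finite-energy waves near a singular boundary goes back to \cite{Wald,IH}.

Sections \ref{sec:basics} and \ref{sec:matter} define the gravity and matter sectors, and
Sec.~\ref{sec:frame} brings them to Einstein form. The geons are constructed in
Sec.~\ref{sec:static}. Their perturbations are studied in Sec.~\ref{sec:pert}, and the
stability criterion is proved in Sec.~\ref{sec:stab}. We apply it to the BI model in
Sec.~\ref{sec:BI} and discuss its scope in Sec.~\ref{sec:end}.

\section{The gravity sector}\label{sec:basics}

In Gaussian units with $G=c=1$, the action is
\begin{equation}\label{eq:action}
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\big[f+2\varphi(X,Y)\big]\ ,\qquad
f=R+l_P^2(aR^2+bQ)\ .
\end{equation}
Here $R={\rm tr}\,P$ and $Q={\rm tr}\,P^2$, where
${P_\mu}^\nu=R_{\mu\alpha}(\Gamma)g^{\alpha\nu}$ and $R_{\mu\nu}$ is the symmetric Ricci
tensor of an independent torsion-free connection. The function $\varphi$ is the matter
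Lagrangian. The field equations \cite{OR} are
\begin{equation}\label{eq:field}
P\Sigma-\frac f2\,I=8\pi T\ ,\qquad \Sigma=f_RI+2f_QP\ ,
\end{equation}
together with the statement that $\Gamma$ is the Levi-Civita connection of the metric $h$
given by $\sqrt{-h}\,h^{\mu\nu}=\sqrt{-g}\,g^{\mu\alpha}{\Sigma_\alpha}^\nu$. As in
\cite{OR}, these equations are imposed where $h$ is nondegenerate, and regularity refers to
the physical metric $g$ and the electromagnetic field. We take $b>0$ and write
$\epsilon=2b\,l_P^2$, so that the gravity sector is described by $\epsilon$ and $k$.

\section{The matter sector}\label{sec:matter}

A non-null field strength splits the metric as $g=g_\parallel+g_\perp$, where $g_\parallel$
lives on a timelike plane and $g_\perp$ on the orthogonal spacelike plane. With suitably
oriented area forms $e_\parallel$ and $e_\perp$, the field strength and the excitation are
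\begin{equation}
F=E\,e_\parallel+B\,e_\perp\ ,\qquad \G=D\,e_\perp-H\,e_\parallel\ ,\qquad
D=\frac12\frac{\partial\varphi}{\partial E}\ ,\quad
H=-\frac12\frac{\partial\varphi}{\partial B}\ .
\end{equation}
The invariants are $X=E^2-B^2$ and $Y=2EB$, and the matter equations are $dF=d\G=0$. The
stress tensor is $8\pi T={\rm diag}(-u,-u,v,v)$, with $u=2ED-\varphi$ and $v=\varphi+2HB$.
Hence
\begin{equation}\label{eq:ned}
du=2(E\,dD+H\,dB)\ ,\qquad u+v=2(ED+HB)\ .
\end{equation}
Conversely, a function $u(D,B)$ and the relations (\ref{eq:ned}) define a NED in
Hamiltonian form.

On a purely electric background we introduce
\begin{equation}\label{eq:speeds}
\kappa_1=\frac DE\frac{dE}{dD}=\frac{dv}{du}\ ,\qquad
\kappa_2=\frac ED\,\frac{\partial H}{\partial B}\bigg|_{B=0}\ .
\end{equation}
These are the squared speeds of the two photon polarizations that travel across the field.
We assume that $\varphi$ is smooth, even in $Y$ and tends to $X$ for weak fields. We also
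assume that $E(D)$ is defined for all $D\ge0$, with
\begin{equation}\label{eq:hyp}
0<\kappa_1\le1\ ,\qquad \kappa_2>0\ .
\end{equation}
Both the Maxwell and the BI theories qualify. Condition (\ref{eq:hyp}) implies that $E$
increases with $D$, that $E\le D$, and that the trace $\tau=u-v$ satisfies
\begin{equation}\label{eq:tau}
\frac{d\tau}{dD}=2E(1-\kappa_1)\ge0\ ,\qquad \tau\ge0\ .
\end{equation}

\section{Palatini gravity with electromagnetic fields}\label{sec:frame}

Since we intend to perturb the solutions, we assume no space-time symmetry in this section.
As in \cite{OR}, we work on the branch of (\ref{eq:field}) connected to GR, on which $P$ has
the block structure of $T$. Writing $P={\rm diag}(-p_-,-p_-,p_+,p_+)$, one finds
$\Sigma={\rm diag}(\sigma_-,\sigma_-,\sigma_+,\sigma_+)$ and
\begin{equation}\label{eq:h}
h=\sigma_+g_\parallel+\sigma_-g_\perp\ ,\qquad \sigma_\pm=\sigma_0\pm\epsilon p_\mp\ ,\qquad
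\sigma_0=1+k\epsilon(p_+-p_-)\ .
\end{equation}
Equation (\ref{eq:field}) reduces to $u=p_-\sigma_-+f/2$ and $v=p_+\sigma_+-f/2$. The
difference and the sum of these give $p_+-p_-=\tau$ and $(p_++p_-)\sigma_0=u+v$, so that
\begin{equation}\label{eq:p}
\sigma_0=1+k\epsilon\tau\ ,\qquad p_\pm=\frac12\left(\frac{u+v}{\sigma_0}\pm\tau\right)\ .
\end{equation}
In particular, $h$ is a smooth function of $g$ and $F$ as long as $\sigma_0>0$, even where
$\sigma_-$ vanishes.

Let us now measure everything with $h$. Its Ricci tensor has eigenvalues $-p_-/\sigma_+$ and
$p_+/\sigma_-$. Its Einstein tensor is therefore
${\rm diag}(-\tilde u,-\tilde u,\tilde v,\tilde v)$, and the closed forms $F$ and $\G$ have
new components, where
\begin{equation}\label{eq:tilde}
\tilde u=\frac{p_+}{\sigma_-}\ ,\quad \tilde v=\frac{p_-}{\sigma_+}\ ,\qquad
(\tE,\tilde H)=\frac{(E,H)}{\sigma_+}\ ,\quad (\tD,\tilde B)=\frac{(D,B)}{\sigma_-}\ .
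\end{equation}
These quantities again satisfy (\ref{eq:ned}). The second relation follows from
$u+v=p_+\sigma_++p_-\sigma_-$. For the first, $df={\rm tr}(\Sigma\,dP)$ gives
$du=\sigma_+dp_++p_-d\sigma_-$, and then
\begin{equation}
2(\tE\,d\tD+\tilde H\,d\tilde B)=\frac{\sigma_-du-(u+v)\,d\sigma_-}{\sigma_+\sigma_-^2}
=\frac{\sigma_-dp_+-p_+d\sigma_-}{\sigma_-^2}=d\tilde u\ .
\end{equation}
The theory is thus GR for $h$ coupled to the NED $\tilde u(\tD,\tilde B)$, wherever
$\sigma_0,\sigma_\pm>0$ and the map $(D,B)\mapsto(\tD,\tilde B)$ is locally invertible.

We shall need the speeds (\ref{eq:speeds}) of this new theory. For $B=0$ define
\begin{equation}\label{eq:w}
n=\frac{d\ln\sigma_0}{d\ln D}\ ,\qquad
w_\pm=\frac{p_\pm}{\sigma_0}=\frac{ED}{\sigma_0^2}\pm\frac{\tau}{2\sigma_0}\ ,
\end{equation}
in terms of which
\begin{equation}\label{eq:sig}
\sigma_-=\sigma_0(1-\epsilon w_+)\ ,\qquad
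\sigma_+=\sigma_0(1+\epsilon w_-)=\sigma_-+\frac{2\epsilon ED}{\sigma_0}\ .
\end{equation}
Differentiating with the help of (\ref{eq:tau}), we get
\begin{equation}\label{eq:dw}
\frac{dw_+}{dD}=\frac{2E(1-n)}{\sigma_0^2}\ ,\qquad
\frac{dw_-}{dD}=\frac{2E(\kappa_1-n)}{\sigma_0^2}\ .
\end{equation}
Since $\tilde u=w_+/(1-\epsilon w_+)$ and $\tilde v=w_-/(1+\epsilon w_-)$, it follows that
\begin{equation}\label{eq:newspeeds}
\frac{d\tD}{dD}=\frac{(1-n)\sigma_+}{\sigma_-^2}\ ,\qquad
\tk_1=\frac{\sigma_-^2}{\sigma_+^2}\,\frac{\kappa_1-n}{1-n}\ ,\qquad
\tk_2=\frac{\sigma_-^2}{\sigma_+^2}\,\kappa_2\ .
\end{equation}
The last formula is read off from (\ref{eq:tilde}). When $n<1$ we have $\tk_1\le1$ and
$\tk_2>0$, but $\tk_1$ can be negative.

\section{Static solutions}\label{sec:static}

\subsection{Wormhole structure}

Consider a spherically symmetric electric field of charge $q>0$. If $r$ and $x$ are the
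areal radii of $g$ and $h$, then $D=q/r^2$ and $\tD=q/x^2$. The Einstein equations give
\begin{equation}\label{eq:hmetric}
h=-A\,dt^2+\frac{dx^2}{A}+x^2d\Omega^2\ ,\qquad A=1-\frac{2m}{x}\ ,\qquad
2m'=x^2\tilde u=r^2p_+\ ,
\end{equation}
where a prime denotes $\partial_x$. From (\ref{eq:h}) and (\ref{eq:newspeeds}),
\begin{equation}\label{eq:gmetric}
g=\frac1{\sigma_+}\left(-A\,dt^2+\frac{dx^2}{A}\right)+r^2d\Omega^2\ ,\qquad
x^2=r^2\sigma_-\ ,\qquad \frac{d(x^2)}{d(r^2)}=(1-n)\sigma_+\ .
\end{equation}

A geon is a smooth solution with a throat at a simple zero of $\sigma_-(D)$. Suppose that
there is a $D_c$ such that
\begin{equation}\label{eq:G}
\sigma_0>0\ \text{ and }\ n<1\ \text{ on }[0,D_c]\ ,\qquad \epsilon\,w_+(D_c)=1\ .
\end{equation}
This condition does not involve $q$. By (\ref{eq:sig}) and (\ref{eq:dw}), $\sigma_-$ has its
first zero at $D_c$, this zero is simple, and $\sigma_+>0$ on the whole interval. The inverse
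function theorem then makes $r^2$ a smooth increasing function of $x^2$, down to $x=0$. Thus
$r$, $\sigma_\pm$, $p_\pm$ and $\tE$ are smooth even functions on $-\infty<x<\infty$, and
$r$ has a minimum at $x=0$.

It follows that $m-m(0)$ is smooth and odd. If $m(0)\neq0$, the curvature of the $(t,x)$
plane diverges as $x^{-3}$. If $m(0)=0$, then $A$ is smooth and even, and $g$ and $F$ extend
smoothly through the throat. Condition (\ref{eq:G}) therefore gives exactly one geon for each
charge.

The condition is also necessary for a horizonless geon. The factor $\sigma_0$ cannot vanish
before $\sigma_-$ does, because $w_+\ge ED/\sigma_0^2$. If $n$ reached $1$ outside the
throat, the scalar $g^{\mu\nu}\partial_\mu r\,\partial_\nu r=A\sigma_-/[(1-n)^2\sigma_+]$
would diverge. If it reached $1$ at the throat, the zero would not be simple.

{\it For $k\le0$ condition (\ref{eq:G}) always holds.} Indeed, while $\sigma_0$ is positive
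we have $\sigma_0\le1$ and $n\le0$, so that $dw_+/dD\ge2E$. Hence $w_+$ grows without bound,
either as $D\to\infty$ or as $\sigma_0\to0$, and it must cross $1/\epsilon$.

\subsection{Horizons and mass spectrum}

It is convenient to introduce the positive, smooth and even functions
\begin{equation}\label{eq:s}
s=4q\tE\ ,\qquad \bar s=\frac1x\int_0^xs\,dx\ ,\qquad\text{with}\quad xs'=-2\tk_1s\ .
\end{equation}
From $\tilde u'=-s/x^3$ and $m(0)=0$ we obtain $6m-x^3\tilde u=x\bar s$. Letting
$x\to\infty$ gives the mass,
\begin{equation}\label{eq:mass}
M=\frac{2q}{3}\int_0^\infty\tE\,dx
=\frac{q^{3/2}}{3}\int_0^{D_c}\frac{(1-n)\,E\,dD}{D^{3/2}\sqrt{\sigma_-}}\ .
\end{equation}
Moreover, $\sqrt{-g}\,(f/2+\varphi)=\sqrt{-g}\,p_+\sigma_+=\sqrt{-h}\,\tilde u$. The action of
the two-sided solution is therefore $2M\int dt$, so the point-particle identity of \cite{OR}
holds in every model.

To estimate (\ref{eq:mass}) we define a function $\mu(D)$ by
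\begin{equation}\label{eq:mu}
\frac{4\epsilon}{\mu}=\frac1{\tE^2}-\frac1{\tD^2}
=\sigma_-^2\left(\frac1{E^2}-\frac1{D^2}\right)+4\epsilon(1-\epsilon w_+)\frac DE
+\frac{4\epsilon^2D^2}{\sigma_0^2}\ .
\end{equation}
The difference $D^2/\sigma_0^2-w_+$ vanishes at $D=0$ and has derivative
$2(D-E)(1-n)/\sigma_0^2\ge0$. Together with $E\le D$, this shows that the right-hand side of
(\ref{eq:mu}) is at least $4\epsilon$, so $0<\mu\le1$. Inserting
$\tE=q\,(x^4+4\epsilon q^2/\mu)^{-1/2}$ in (\ref{eq:mass}) yields
\begin{equation}\label{eq:sandwich}
\min\mu\le\left(\frac M{M^M}\right)^4\le\max\mu\le1\ ,\qquad
M^M=\frac{n_{BI}\,q^{3/2}}{(4\epsilon)^{1/4}}\ ,
\end{equation}
where $n_{BI}=\frac23\int_0^\infty(1+z^4)^{-1/2}dz\approx1.236$. The Maxwell theory has
$\mu=1$, and $M^M$ is the mass found in \cite{LOR}. {\it Every geon has $M\le M^M$, with
equality only if $E=D$ all the way to the throat.}

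Denoting values at the throat by a subscript $c$, we have
\begin{equation}\label{eq:throat}
\tE_c=\frac{\sigma_0(D_c)}{2\epsilon D_c}\ ,\qquad A_c=1-2q\tE_c=1-\frac{s_c}2\ .
\end{equation}
Since $\tilde u\le2\tD\max\tE$, Eq.~(\ref{eq:hmetric}) gives $1-2q\max\tE\le A<1$. Also
$\tE\le(4\epsilon)^{-1/2}$, because $\mu\le1$. Hence every geon with $q<\sqrt\epsilon$ is
horizonless. If $\tk_1\ge0$, the maximum of $\tE$ is $\tE_c$, and the horizon is absent
exactly when $q<1/(2\tE_c)$. From now on we consider horizonless geons, for which $0<A<1$.

\section{Perturbation equations}\label{sec:pert}

The two sides of the wormhole are mirror images, so we work on $x>0$. There the linearized
equations are those of GR coupled to the NED of Sec.~\ref{sec:frame}. By Birkhoff's theorem,
spherical perturbations only shift the constants $q$ and $m(0)$. For a harmonic $\Y$ with
$\ell\ge1$ we set
\begin{equation}
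L=\ell(\ell+1)\ ,\qquad \Lambda=L-2\ ,\qquad Z=\Lambda+\bar s>0\ .
\end{equation}
Note that $Z_c=\Lambda+s_c=L-2A_c$. The indices $i,j$ and the operators $\nabla$, $\Box$, $*$
refer to the metric $-A\,dt^2+dx^2/A$. The indices $I,J$ refer to the unit sphere, with
metric $\Omega_{IJ}$. The quantities called $r$, $N$, $\mathcal H$, $\mathcal H_P$, $\kappa$,
$\lambda$ and $a$ in \cite{MS} are our $x$, $A$, $-\tilde u/2$, $\tE/\tD$, $\tk_1$,
$\Lambda$ and $\bar s$.

\subsection{Even parity}

In this sector $\delta\tilde B=0$, so only $\tilde u(\tD,0)$ matters and the equations of
\cite{MS} apply unchanged. In the Regge-Wheeler gauge
\begin{equation}
\delta h_{ij}=\gamma_{ij}\Y\ ,\qquad \delta h_{iI}=0\ ,\qquad
\delta h_{IJ}=x^2K\Y\,\Omega_{IJ}\ ,\qquad \delta\G_{IJ}=-L\phi\,\Y\,\G_{IJ}\ .
\end{equation}
The tensor $\gamma_{ij}$ is trace-free, by the field equations if $\ell\ge2$ and by a gauge
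choice if $\ell=1$. Moreno and Sarbach reduce the linearized system to the existence of a
potential $\zeta$ such that\footnote{These are their definition of $\zeta$ and their
Eqs.~(43), (44) and (34), with their $\phi$ divided by $q$. Their derivation divides by
$\tk_1$ only when the constitutive law is inverted. That step can be omitted, so zeros of
$\tk_1$ are allowed.}
\begin{align}
\nabla_i\zeta&=\gamma_{ij}\nabla^jx-x\nabla_iK+s\phi\,\nabla_ix\ ,\label{eq:e1}\\
2xA\zeta'+L\zeta+xZK&=2xAs\,\phi\ ,\label{eq:e2}\\
x\Box\zeta+2A\zeta'+(\Lambda+s)K&=s\,(xA'+2A-2A\tk_1-L)\,\phi\ ,\label{eq:e3}\\
\nabla^i(x^2s\nabla_i\phi)&=\tk_1s\,(L\phi+K)\ .\label{eq:e4}
\end{align}

We rescale their master variables so that they stay finite at the throat:
\begin{equation}
\psi=\frac{\zeta}{xZ}\ ,\qquad \chi=\phi-\psi\ ,\qquad \Theta=\Lambda\psi-s\chi\ .
\end{equation}
Since $(xZ)'=\Lambda+s$, Eqs.~(\ref{eq:e1}) and (\ref{eq:e2}) give
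\begin{equation}\label{eq:K}
K=-L\psi-2xA\psi'-\frac{2A}{Z}\Theta\ ,\qquad
L\psi=-K-\frac{2A}{Z}\left(A\gamma_{xx}-xK'\right)\ .
\end{equation}
Substituting the first of these in (\ref{eq:e3}) and (\ref{eq:e4}), and using (\ref{eq:s}),
we obtain
\begin{align}
\nabla^i(x^2\nabla_i\psi)&=\frac{C\Theta-2A\tk_1s\chi}{Z}\ ,\label{eq:m1}\\
\frac1s\nabla^i(x^2s\nabla_i\chi)&=\tk_1\left(L\chi-\frac{2A}{Z}\Theta\right)
-\frac{C\Theta-2A\tk_1s\chi}{Z}\ ,\label{eq:m2}
\end{align}
where
\begin{equation}\label{eq:C}
C=L-2A-xA'+\frac{2A(\Lambda+s)}{Z}
=\Lambda+\frac{2m}{x}+x^2\tilde u+\frac{2A(\Lambda+s)}{Z}\ .
\end{equation}
The first expression gives $C_c=L$, and the second gives $CZ>2As>0$. A solution
$(\psi,\chi)$ determines $K$ through (\ref{eq:K}) and $\gamma_{ij}$ through (\ref{eq:e1}).

With $U=(\psi,\chi)$, the system takes the form
\begin{equation}\label{eq:wave}
\nabla^i(W\nabla_iU)=\frac12\frac{\partial\V}{\partial U}\ ,
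\end{equation}
where $W=x^2\,{\rm diag}(\Lambda,s)$ and
\begin{equation}\label{eq:Ve}
\V=\frac CZ\Theta^2-\frac{4A\tk_1s}{Z}\Theta\chi+L\tk_1s\chi^2
=\frac CZ\left(\Theta-\frac{2A\tk_1s}{C}\chi\right)^2
+\tk_1s\left(L-\frac{4A^2\tk_1s}{CZ}\right)\chi^2\ .
\end{equation}

For $\ell=1$ the field $\psi$ drops out of $W$ and $\V$, and we take $U=\chi$. In this case
the condition $\delta h_{iI}=0$ leaves the gauge vectors
$\xi\,\Omega^{IJ}\partial_J\Y\,\partial_I-x^2\Y\,\nabla^i\xi\,\partial_i$. They shift $\phi$
by $\xi$, $K$ by $-2\xi-2xA\xi'$, and $A\gamma_{xx}-xK'$ by $x\bar s\xi'$. Both relations
(\ref{eq:K}) are preserved if $\psi$ is shifted by $\xi$. Hence $\chi$ is gauge invariant, and
(\ref{eq:K}) holds whether or not $\gamma_{ij}$ is trace-free.

\subsection{Odd parity}

Let $S_I$ be the transverse vector harmonic. For $\ell\ge2$ we write
$\delta h_{iI}=(*d\psi_o)_iS_I$ and perturb the vector potential by $\chi_oS_I/(4q)$. The
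Lagrangians of \cite{MS} do not depend on $Y$. At first order such a dependence leaves the
stress tensor unchanged and only alters the ratio $\delta\tilde H/\delta\tilde B$. This
multiplies the term proportional to $L$ in their Eq.~(24) by $\tk_2$ (compare
\cite{NYS,DG}). With $\Theta_o=\Lambda\psi_o-\chi_o$, their system (26) becomes
\begin{equation}\label{eq:odd}
\nabla^i\left(\frac{\nabla_i\psi_o}{x^2}\right)=\frac{\Theta_o}{x^4}\ ,\qquad
\nabla^i\left(\frac{\nabla_i\chi_o}{x^2s}\right)
=\frac1{x^4}\left(\frac{L\tk_2}{s}\chi_o-\Theta_o\right)\ .
\end{equation}
The sum of these equations expresses $d\,\delta\G=0$, the mixed components of $\delta\G$
being
\begin{equation}\label{eq:mixed}
\delta\G_{iI}\ \propto\ \frac{q}{x^2}
\left[*\Big(d\psi_o+\frac{d\chi_o}{s}\Big)\right]_i\partial_I\Y\ .
\end{equation}
The system (\ref{eq:odd}) is again of the form (\ref{eq:wave}), with $U=(\psi_o,\chi_o)$ and
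\begin{equation}\label{eq:Vo}
W=\frac1{x^2}\,{\rm diag}\left(\Lambda,\frac1s\right)\ ,\qquad
\V=\frac1{x^4}\left(\Theta_o^2+\frac{L\tk_2}{s}\chi_o^2\right)\ .
\end{equation}
For $\ell=1$ the gravitational part reduces to a conserved angular momentum \cite{MS}, which
we keep at its background value, zero. Then $U=\chi_o$ obeys the second equation in
(\ref{eq:odd}) with $\Lambda=0$.

\subsection{Behavior at the throat}\label{sec:throat}

The energy associated with (\ref{eq:wave}) on one side of the wormhole is
\begin{equation}\label{eq:energy}
\En[U]=\frac12\int_0^\infty dx\left[\frac1A\,\dot U\cdot W\dot U+A\,U'\cdot WU'+\V\right]\ .
\end{equation}
We call a solution {\it admissible} if it is smooth for $x>0$ and the integrals
$\En[U]$ and $\En[\dot U]$ converge absolutely term by term, with bounds that are uniform on
finite time intervals. No boundary condition is imposed. Since $h$ is singular at $x=0$ while
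$g$ is not, we must check that this notion agrees with regularity of the physical fields.

{\it A solution with $\delta g$ and $\delta F$ smooth up to the throat has finite energy
there, and so does its time derivative.} For such a solution $\delta h$ and $\delta\G$ are
smooth, by (\ref{eq:h}). The trace-free part of $\delta h_{IJ}$ is $\sigma_-$ times that of
$\delta g_{IJ}$, and is therefore $x^2$ times a smooth tensor. Consequently the gauge vector
that removes it, together with the even part of $\delta h_{iI}$, is smooth.

In the even sector this shows that $\gamma_{ij}$, $\phi$ and $x^2K$ are smooth, and by
(\ref{eq:K}) so is $x^2\psi$. Suppose that $(K,\psi)$ had a leading pole $(K_j,\psi_j)\,x^j$,
with $j=-2$ or $j=-1$. Using $\Theta=(\Lambda+s)\psi-s\phi$ in (\ref{eq:K}), we would have
\begin{equation}
K_j=-\big[L+2A_c(j+1)\big]\psi_j\ ,\qquad
L(L-2A_c)\psi_j=-\big[L-2A_c(j+1)\big]K_j\ .
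\end{equation}
A nonzero solution requires $L=2A_c(j+1)^2$, which is impossible because $A_c<1$ and
$L\ge2$. So $\psi$ and $\chi$ are smooth and the energy density is bounded.

In the odd sector with $\ell\ge2$, the fields $\psi_o$ and $\chi_o$ are smooth. Smoothness of
(\ref{eq:mixed}) gives $d\chi_o=-s\,d\psi_o+O(x^2)$. Together with the first equation in
(\ref{eq:odd}), this yields
\begin{equation}
d\Theta_o=(L-2A_c)\,d\psi_o+O(x^2)\ ,\qquad \Theta_o=x^2\Box\psi_o-2xA\psi_o'\ .
\end{equation}
Thus $\Theta_o$ vanishes at the throat, and so does $\dot\psi_o$. If $\psi_o$ has Taylor
coefficients $\alpha_j(t)$ in $x$, the orders $j=1,2$ give
$(L-2A_c)\alpha_j=-2A_c\alpha_j$, so $\alpha_1=\alpha_2=0$. Hence $dU=O(x^2)$ and
$\Theta_o=O(x^3)$. Since $\tk_2=O(x^4)$, the energy density is again bounded. For $\ell=1$,
the lowest power $x^j$ in $\chi_o$ must satisfy $A_c\,j(j-3)=s_c>0$. Then $j>3$, with the same
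conclusion. Finally, the time derivative of a smooth solution is another smooth solution.

{\it Conversely, every admissible mode $U\propto e^{-i\omega t}$ with $\omega\neq0$ has bounded
$\delta g$ and $\delta F$ at the throat.} The point $x=0$ is a regular singular point of the
mode equations, which are invariant under $x\to-x$. Using $\tk_{1,2}=O(x^4)$ and $C_c=L$, one
finds the exponents
\begin{equation}
\text{even: }\ 0,\ \nu,\ -1,\ -1-\nu\ ;\qquad
\text{odd: }\ 3,\ 2+\nu,\ 0,\ 1-\nu\ ;\qquad \nu(\nu+1)=\frac L{A_c}\ ,
\end{equation}
with $\nu>\ell$. Finite energy selects the first two exponents in each list. For $\ell=1$ only
those containing $\nu$ occur in $U$, and we choose the gauge in which $\psi$ falls off like
$\chi$. An even mode is therefore an even polynomial plus a remainder $O(x^\nu\ln x)$, and an
odd mode is $O(x^3)$. These expansions may be differentiated.

By (\ref{eq:K}), (\ref{eq:e1}) and (\ref{eq:mixed}), the quantities $K$, $\delta h$ and
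$\delta\G$ are then bounded. Now write
\begin{equation}\label{eq:back}
g=\frac h{\sigma_+}+\left(\frac1{\sigma_-}-\frac1{\sigma_+}\right)h_\perp\ ,\qquad
h_\perp=\sigma_-g_\perp\ .
\end{equation}
The angular components of $\delta h_\perp$ are $x^2K\Y\,\Omega_{IJ}$. Its mixed components
are $x^2/q$ times those of $\delta\G$, rotated by a right angle on the sphere. The factors
$\sigma_\pm$ are smooth functions of $1/\tD=x^2/q$, and $\delta\tD/\tD=-(L\phi+K)\Y$ is
bounded. Therefore $\delta h_\perp$ and $\delta\sigma_\pm$ are $O(x^2)$, and $\delta g$ is
bounded. So is $\delta F$, because $F$ is a smooth function of $g$ and $\G$.

\section{Stability}\label{sec:stab}

\subsection{Conservation of energy}

The energy flux of (\ref{eq:wave}) is $J=-A\,\dot U\cdot WU'$. Near the throat
$W\sim x^{\pm2}$, and for both weights Hardy's inequality reads
\begin{equation}
\int_0^1\frac{\dot U\cdot W\dot U}{x^2}\,dx\le
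{\rm const}\int_0^1\left(\dot U'\cdot W\dot U'+\dot U\cdot W\dot U\right)dx\ .
\end{equation}
For the weight $x^{-2}$ one uses that a finite right-hand side forces $\dot U$ to vanish at
$x=0$. For an admissible solution, the Cauchy-Schwarz inequality now shows that $|J|/x$ is
integrable near $x=0$.

Multiply the energy density by a cutoff that rises from $0$ to $1$ on $[\delta,2\delta]$. The
contribution of this cutoff to the time derivative of the energy is at most a constant times
$\int_\delta^{2\delta}|J|\,dx/x$, which tends to zero with $\delta$. A cutoff at large $x$
does not contribute in the limit either, because $J$ is integrable. Hence $\En$ is conserved
{\it on each side of the wormhole separately}. Although radial geodesics cross the throat, a
smooth linear perturbation of the geon itself carries no energy through it.

\subsection{The stability criterion}

Suppose first that $n\le\kappa_1$ on $[0,D_c]$, so that $0\le\tk_1\le1$.\footnote{In this
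case continuous perturbations cannot leave the branch chosen in Sec.~\ref{sec:frame}. In the
linearization of (\ref{eq:field}), the off-diagonal blocks of $\delta P$ and the trace-free
parts of its diagonal blocks are multiplied by $\sigma_0$, $\sigma_++\epsilon p_+$ and
$\sigma_--\epsilon p_-=\sigma_0[1-\epsilon(w_++w_-)]$. The first two are positive. The last
vanishes on at most one sphere on each side, since $w_++w_-$ is strictly increasing by
(\ref{eq:dw}).} Since $CZ>2As$,
\begin{equation}
L-\frac{4A^2\tk_1s}{CZ}\ge L-2A\tk_1>0\ .
\end{equation}
The even potential (\ref{eq:Ve}) is therefore nonnegative. It is positive definite wherever
$\tk_1>0$, and in particular at large $x$. The odd potential (\ref{eq:Vo}) is always positive
definite. On any compact interval of $x>0$ that reaches the far region, $\En$ thus controls
the $H^1$ norm of $U$. On every compact interval we conclude that
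\begin{equation}\label{eq:bound}
|U(t,x)|^2\le{\rm const}\times\En\qquad\text{for all }t\ ,
\end{equation}
with a constant that depends on the interval and on $\ell$. This excludes power-law growth as
well as exponential growth. Admissible solutions exist for all smooth initial data of compact
support in $x>0$. They are generated by the Friedrichs extension of the spatial operator in
the space with norm $\int U\cdot WU\,dx/A$ \cite{Wald}.

Suppose now that $n>\kappa_1$ somewhere on $[0,D_c]$. Then $\tk_1<0$ on an open interval of
$x>0$. The potential (\ref{eq:Ve}) is linear in $\tk_1$, so we may split it into a nonnegative
part, with $\tk_1$ replaced by $\max(\tk_1,0)$, and a remainder. The remainder vanishes at
large $x$, and it is bounded relative to $W$ because $\tk_1=O(x^4)$. By Rellich's theorem it is
a relatively compact perturbation of the quadratic form. The Friedrichs operator is therefore
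bounded below, and its negative spectrum consists of eigenvalues.

Take as a trial function $\psi=0$ and a fixed $\chi$ supported where $\tk_1<0$. Then
\begin{equation}
\V=\left[L\tk_1s+\frac{s^2(C+4A\tk_1)}{Z}\right]\chi^2\ ,
\end{equation}
and the second term stays bounded as $L\to\infty$. By the variational principle, for every
large $\ell$ there is an admissible mode with $\omega^2\le-cL$, where $c>0$ is independent of
$\ell$. This is the angular instability identified in \cite{MS}. By Sec.~\ref{sec:throat},
the expansion of this mode at the throat contains only even powers below order $\nu>\ell$.
Through (\ref{eq:back}) it extends by reflection to the whole wormhole, with a number of
continuous derivatives that grows with $\ell$.

The condition $n\le\kappa_1$ says that $E/\sigma_0$ does not decrease. We have thus proved our
main result:

\begin{quote}\it
A horizonless geon is linearly stable if and only if
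\begin{equation}\label{eq:criterion}
\frac{d}{dD}\left(\frac{E}{1+k\epsilon\tau}\right)\ge0\qquad\text{for }\ 0\le D\le D_c\ .
\end{equation}
If (\ref{eq:criterion}) holds, every admissible perturbation, of either parity and any
$\ell\ge1$, has a conserved positive energy and obeys (\ref{eq:bound}). If it fails, there are
even-parity modes whose growth rates increase at least linearly with $\ell$.
\end{quote}

The criterion does not depend on the charge. For $k\le0$ we have $n\le0<\kappa_1$, so
{\it horizonless geons exist and are stable for every NED satisfying (\ref{eq:hyp})}. This
covers all the horizonless regular solutions of \cite{OR}. The Maxwell geons of \cite{LOR} have
$\tau=0$ and are stable for every $a$.

\section{The Born-Infeld model}\label{sec:BI}

For $\varphi=2\beta^2\big(1-\sqrt{1-X/\beta^2-Y^2/4\beta^4}\big)$ the Hamiltonian is
$u=2\beta^2\big(\sqrt{1+(D^2+B^2)/\beta^2}-1\big)$. In terms of
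\begin{equation}
y=\sqrt{1+D^2/\beta^2}\ ,\qquad \eta=2\epsilon\beta^2=2b\lambda\ ,
\end{equation}
we have $E=D/y$ and $\kappa_1=\kappa_2=1/y^2$. Equations (\ref{eq:p}) and (\ref{eq:w}) give
\begin{equation}\label{eq:BI}
\sigma_0=1+k\eta\frac{(y-1)^2}{y}\ ,\qquad
n=\frac{k\eta(y^2-1)^2}{y^3\sigma_0}\ ,\qquad
\epsilon w_+=\frac\eta{2y}\left[\frac{(y-1)^2}{\sigma_0}+\frac{y^2-1}{\sigma_0^2}\right]\ .
\end{equation}

\subsection{Stability threshold}

From (\ref{eq:BI}) one finds $y^2\sigma_0(\kappa_1-n)=1-k\eta(y-1)^2(y+2)$. The criterion
(\ref{eq:criterion}) therefore becomes a condition at the throat,
\begin{equation}\label{eq:BIcrit}
k\eta\,(y_c-1)^2(y_c+2)\le1\ .
\end{equation}
Let $k>0$, and let $y_*>1$ be the value that saturates this inequality. On $[1,y_*]$ we have
$n<1$, so $w_+$ increases there. Stable geons thus exist precisely when
$\epsilon w_+(y_*)\ge1$. At $y_*$ one has $\sigma_0=(y_*+1)^2/[y_*(y_*+2)]$, and hence
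\begin{equation}
\epsilon w_+(y_*)=\frac{k_*(y_*)}{k}\ ,\qquad k_*(y)=\frac{2y^2+2y-1}{2(y-1)(y+1)^3}\ .
\end{equation}
The function $k_*$ decreases from $\infty$ to $0$ on $y>1$. Indeed, the logarithmic derivative
of its numerator is smaller than $4/(y+1)$ and that of its denominator is larger. Let $y_k$ be
the unique solution of $k_*(y_k)=k$. The condition is then $y_*\le y_k$. In other words,
{\it for $k>0$ stable geons exist if and only if}
\begin{equation}\label{eq:threshold}
2b\lambda\ge\eta_k\equiv\frac1{k\,(y_k-1)^2(y_k+2)}\ .
\end{equation}
For small $k$ we have $y_k\simeq k^{-1/2}$ and $\eta_k\simeq\sqrt k$.

Below the threshold, regular geons may still exist. If $0<k\eta\le1/2$, then
$y^3\sigma_0(1-n)=y^3-k\eta(2y^3-3y^2+1)$ is positive for all $y\ge1$, and $\epsilon w_+$
increases towards $1/(2k)$. In this range (\ref{eq:G}) holds exactly when $k<1/2$. For
$0<k<1/2$ and small $\lambda$ there are thus smooth, horizonless, topologically charged geons
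that are nevertheless unstable.

\subsection{Mass spectrum of the stable geons}

We now apply (\ref{eq:sandwich}). Using (\ref{eq:newspeeds}) and $E^2=\kappa_1D^2$, we find
\begin{equation}
\frac{d}{d\ln\tD}\,\frac{4\epsilon}{\mu}=\frac2{\tD^2}-\frac{2\tk_1}{\tE^2}
=\frac{2n(y^2-1)}{(1-n)\tD^2}\ .
\end{equation}
Since $n$ has the sign of $k$, the function $\mu$ is monotonic. Towards the throat it increases
if $k<0$, is constant if $k=0$ and decreases if $k>0$. Its end values follow from
(\ref{eq:mu}) at $D\to0$, and from (\ref{eq:throat}) with $\epsilon w_+=1$:
\begin{equation}\label{eq:ends}
\mu(0)=\frac{2\eta}{1+2\eta}\ ,\qquad
\mu_c=\frac{2\sigma_0^2}{\eta(y_c^2-1)}
=\frac1{y_c}\left(1+\sigma_0\,\frac{y_c-1}{y_c+1}\right)\ .
\end{equation}
Here and below $\sigma_0$ is evaluated at the throat. We also write $z=\eta(y_c-1)$.

For $k\le0$ we have $\mu(0)\le(M/M^M)^4\le\mu_c$ and $0<\sigma_0\le1$. Equation
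(\ref{eq:ends}) gives $\mu_c\le2/(y_c+1)=2\eta/(2\eta+z)$. From (\ref{eq:BI}) we get
$1=\epsilon w_+\le z/\sigma_0^2$ and $\sigma_0\ge1-|k|z$. Hence $\sqrt z+|k|z\ge1$, which
means $z\ge1/c_k^2$. This proves (\ref{eq:light}). The mass therefore vanishes like
$\lambda^{1/4}$ throughout the region $2a+b\le0$, and it exceeds its value at $k=0$ by at most
a factor $\sqrt{c_k}$.

For $k>0$ we have instead $\mu_c\le(M/M^M)^4\le\mu(0)$ and $\sigma_0\ge1$. The same equations
now give $\mu_c\ge2/(y_c+1)$ and $z\ge1$. If the geon is stable, (\ref{eq:BIcrit}) implies
\begin{equation}
1\ge kz\,(y_c-1)(y_c+2)\ge k\,(y_c^2-1)\ ,
\end{equation}
so that $y_c\le\sqrt{1+1/k}$. This proves (\ref{eq:floor}).

The bound is asymptotically sharp. As $k\to0$ its right-hand side behaves like $2\sqrt k$,
and so does the upper bound $\mu(0)$ at the threshold $\eta=\eta_k$. The smallest mass ratio
of a stable geon is therefore
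\begin{equation}
\frac{M_{\min}}{M^M}=(4k)^{1/8}\,\big[1+o(1)\big]\qquad(k\to0^+)\ .
\end{equation}
For $a=0$, that is $k=1$, Eq.~(\ref{eq:floor}) gives $M>0.95\,M^M$. The reduction by a factor
$10^{-17}$ considered in \cite{OR} is compatible with stability for every $k\le0$, whereas for
$k>0$ it requires $k<10^{-136}$.

\section{Summary and conclusions}\label{sec:end}

We have constructed the regular electric geons of quadratic Palatini gravity for arbitrary $a$,
positive $b$ and any NED satisfying (\ref{eq:hyp}). Their mass is given by (\ref{eq:mass}) and
never exceeds the Maxwell value. The horizonless ones are linearly stable exactly when
(\ref{eq:criterion}) holds. The analysis extends to the throat because smooth perturbations of
the physical fields have finite energy in the Einstein frame and transport none of it to the
other side.

For the Born-Infeld field, the light geons of \cite{OR} are stable, and they persist in the
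whole region $2a+b\le0$ without any tuning of $a/b$. For any fixed positive value of $2a+b$,
sufficiently light geons are either absent or unstable. The model $k=0$ also has
$f=(2/\epsilon)\big[1-\sqrt{\det(I-\epsilon P)}\,\big]$ on the block matrices of
Sec.~\ref{sec:frame}. On that branch, our stability result therefore covers the regular
horizonless geons of Eddington-inspired Born-Infeld gravity \cite{ORS} as well.

These results are classical and linear, and the bounds hold multipole by multipole. We have not
shown that perturbations decay, nor that admissible solutions on the two sides always join
smoothly; the bound (\ref{eq:bound}) holds whether they do or not. Since regularity requires
the exact relation $m(0)=0$, the behavior of the throat at second order is a separate
question. We have also left aside other matter fields, production rates, and the limits that
light-by-light scattering places on $\beta$ and $\epsilon$ \cite{EMY,BDOO}. All of these would
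enter an assessment of the experimental prospects.

\end{document}
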